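# A finite-dimensional proof of Lee's theorem on non-contractible periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a closed manifold with a nowhere vanishing closed 1-form $\theta$. Under a condition on the Reidemeister torsion of $Y$, Yi-Jen Lee proved that if a Hamiltonian on $T^*Y$ separates the zero section from the graph of $\theta$, then a controlled multiple of it has a non-contractible periodic orbit. Her proof uses a torsion invariant in Floer theory and a Gromov invariant for holomorphic annuli. We give a short proof whose main tools are Euler's method for ordinary differential equations and Stokes' theorem on a surface. It yields an orbit for every multiple at or above the sharp threshold, and it needs neither orientability nor primitivity. Lee asked for these three improvements.

## 1. Introduction

Let $Y$ be a closed connected manifold and $\theta$ a nowhere vanishing closed 1-form on it. A *Hamiltonian* is a smooth function $H:\mathbb R/\mathbb Z\times T^*Y\to\mathbb R$ whose differentials $dH_t$ vanish outside a compact set $S\subset T^*Y$. In particular, $H$ is bounded. Hamilton's equations are $\dot q=\partial_pH$, $\dot p=-\partial_qH$. The class of an orbit means the class of its projection to $Y$. Put

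$$\mu(H)=\int_0^1\Big(\min_{q\in Y}H_t(q,\theta_q)-\max_{q\in Y}H_t(q,0)\Big)\,dt .$$

Let $i_\theta\tau(Y)$ be the Reidemeister torsion of $Y$, expanded as a series in the direction of $\theta$ (see §5). The main existence theorem of [L] is the following.

**Theorem A (Lee).** *Let $Y$ be oriented. Let $b\in H_1(Y;\mathbb Z)$ be a primitive class with $m=\theta(b)>0$ whose coefficient in $\log i_\theta\tau(Y)$ is nonzero. If $\mu=\mu(H)>0$, then for some $\lambda\in(0,m/\mu]$ the Hamiltonian $\lambda H$ has a 1-periodic orbit in the class $b$.*

### Previous work

Gatien and Lalonde [GL] proved a theorem of this form for certain flat mapping tori by counting holomorphic annuli. Lee computes that count in general. She constructs a torsion invariant in Lagrangian Floer theory, proves its invariance by adapting the bifurcation and gluing analysis of [L2], and identifies it with $\tau(Y)$. I know of no other proof of Theorem A.

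Related theorems were proved with Floer homology by Biran, Polterovich and Salamon [BPS], Weber [W], Xue [X], and Gong and Xue [GX]. These assume that $H$ is supported in a prescribed fibrewise convex set, so they do not contain Theorem A. Without a support condition, some hypothesis on $Y$ is needed, as the torus shows [X, §1].

### What is new

Choose a vector field $v$ on $Y$ with $\theta(v)=1$. Its flow $\phi^t$ preserves both $v$ and $\theta$. Closed orbits $\gamma$ of $v$ are taken up to time shift and may be multiply covered. The period of $\gamma$ is $\theta(\gamma)=\int_\gamma\theta$. Let $k(\gamma)$ be its covering multiplicity, and let $P_\gamma=d\phi^{\theta(\gamma)}|_{\ker\theta}$ be its linearized return map.

We choose $v$ so that $\det(1-P_\gamma)\neq0$ for all $\gamma$. This is possible because vector fields with only hyperbolic closed orbits are dense (the Kupka–Smale theorem [PM, Ch. 3]), and dividing by $\theta(v)$ preserves hyperbolicity. There are then finitely many closed orbits of any given period. For a free homotopy class $\alpha$ of loops, define the Fuller index [Fu]

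$$\operatorname{ind}(\alpha)=\sum_{\gamma\in\alpha}\frac{\operatorname{sgn}(\gamma)}{k(\gamma)},\qquad \operatorname{sgn}(\gamma)=\operatorname{sign}\det(1-P_\gamma).$$

**Theorem 1.** *If $\operatorname{ind}(\alpha)\ne0$, then every Hamiltonian with $\mu(H)\ge\theta(\alpha)$ has a 1-periodic orbit in the class $\alpha$.*

**Corollary 2.** *Let $b\in H_1(Y;\mathbb Z)$ be any class with nonzero coefficient in $\log i_\theta\tau(Y)$, and let $m=\theta(b)$. If $\mu=\mu(H)>0$, then $\lambda H$ has a 1-periodic orbit in the class $b$ for every $\lambda\ge m/\mu$.*

Taking $\lambda=m/\mu$ gives Theorem A. The statement for all $\lambda\geq m/\mu$ answers, for Theorem A, the first question at the end of [L, §2.4]. Orientability and primitivity are not assumed; their removal is requested in the remarks after [L, Corollary C]. We bypass Lee's Floer-theoretic invariants and make no claims about them.

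The proof goes as follows. We replace loops by polygons. If $H$ has no periodic orbit in the class $\alpha$, some complete flow increases the discrete action at a definite rate. This flow produces a compact oriented surface whose boundary consists of the closed orbits of $v$ in the class $\alpha$. Stokes' theorem then gives $\operatorname{ind}(\alpha)=0$.

Discrete actions go back to Chaperon [C]; see also Golé [Go]. The argument is of linking type, in the tradition of Benci–Rabinowitz [BR] and Hofer–Viterbo [HV]. Our surface plays the role of the cobordism of annuli in [GL, L], and the device of counting circles by integrating $\theta$ comes from [L, §5.1].

## 2. The discrete action

In §§2–4, fix a class $\alpha$ with $\operatorname{ind}(\alpha)\neq0$. It contains a closed orbit of $v$, so $m:=\theta(\alpha)>0$.

### A metric and a connection

Choose a metric on $Y$ with $|v|=1$ and $v\perp\ker\theta$. We use it to regard vectors as covectors when needed. Thus $v$ corresponds to $\theta$.

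Flow boxes based on the leaves of $\ker\theta$ are charts in which $\theta=dx_1$ and $v=\partial_1$. Patch the flat connections of these charts with a partition of unity. This gives a torsion-free connection for which $\theta$ and $v$ are parallel. It need not preserve the metric. Geodesics, $\exp$ and normal coordinates refer to this connection, and normal coordinates are taken with respect to an orthonormal basis.

Choose $\rho>0$ such that $(x,\xi)\mapsto(x,\exp_x\xi)$ embeds $\{|\xi|\le3\rho\}$ in $Y\times Y$. On the image put $\Delta(x,y)=\exp_x^{-1}y\in T_xY$. Since $\theta$ and $v$ are parallel,

$$\theta(\Delta(x,y))=\int_x^y\theta,\qquad \Delta(x,\phi^tx)=t\,v(x)\quad(|t|\le 3\rho), \tag{1}$$

where the integral is along the short geodesic.

In any chart, $\exp_x\xi=x+\xi-\frac12\Gamma_x(\xi,\xi)+O(|\xi|^3)$. In normal coordinates the Christoffel symbols $\Gamma$ vanish at the origin, because the connection is torsion-free. Hence, in normal coordinates,

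$$\Delta(x,y)=y-x+E(x,y),\qquad E(0,0)=0,\quad dE=O(|x|^2+|y|^2). \tag{2}$$

By compactness, the estimate is uniform in the centre of the coordinates.

The connection splits $T(T^*Y)$ as $TY\oplus T^*Y$. Give $T^*Y$ the direct sum metric. Over the centre of a normal chart, this is the Euclidean metric of the associated canonical coordinates $(q,p)$. Along a curve of bounded speed, $|p|$ grows at most exponentially.

### Polygons

Let $N$ be large and put $h=1/N$. For $q=(q_i)_{i\in\mathbb Z/N}\in Y^N$ with consecutive points close together, put $\Delta_i=\Delta(q_i,q_{i+1})$. Consider the two tangent vectors

$$\Delta(q)=(\Delta_i)_i,\qquad \mathbf v(q)=(v(q_i))_i$$

to $Y^N$ at $q$. We use product metrics, so $|\Delta|^2=\sum_i|\Delta_i|^2$.

Let $B\subset Y^N$ be the open set of those $q$ with $|\Delta(q)|<3\rho$ whose geodesic polygon lies in the class $\alpha$. The subset $K=\{q\in B:|\Delta(q)|\le2\rho\}$ is compact. By (1) and the Cauchy–Schwarz inequality,

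$$\langle\mathbf v,\Delta\rangle=\sum_i\theta(\Delta_i)=m,\qquad |\Delta|^2\ge m^2h\qquad\text{on }B. \tag{3}$$

On $T^*B\subset(T^*Y)^N$ define the *discrete action*

$$F(q,p)=\sum_i\langle p_i,\Delta_i\rangle-\sum_i\int_{ih}^{(i+1)h}H_t(q_i,p_i)\,dt .$$

By (3) and the definition of $\mu$,

$$F(q,0)-F(q',\mathbf v(q'))\ge\mu(H)-m\qquad\text{for all }q,q'\in B. \tag{4}$$

**Lemma 3.** *If $H$ has no 1-periodic orbit in the class $\alpha$, then $|\nabla F|\ge h^2$ on $T^*B$ for all large $N$.*

*Proof.* Suppose that, for a sequence $N\to\infty$, there are points $z=(z_i)$, $z_i=(q_i,p_i)$, with $|\nabla F(z)|<h^2$. All implied constants below are independent of $N$ and $i$.

Differentiating $F$ in $p_i$ gives

$$\Delta_i=h\,\partial_pH_{ih}(z_i)+O(h^2)=O(h). \tag{5}$$

Now use normal coordinates centred at $q_i$ and the associated canonical coordinates. Differentiating $F$ in $q_i$, and using (2) and (5), gives

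$$p_i-p_{i-1}=-h\,\partial_qH_{ih}(z_i)+O(h^2)\,(1+|p_{i-1}|+|p_i|). \tag{6}$$

The coordinate norm and the Riemannian norm of $p_{i-1}$ differ by a factor $1+O(h)$. So (6) implies, for the Riemannian norms,

$$1+|p_i|\le(1+O(h))(1+|p_{i-1}|).$$

Going around the polygon, we get $\max_i(1+|p_i|)\le C\min_i(1+|p_i|)$ with $C$ independent of $N$.

For large $N$, some $z_i$ lies in $S$. Otherwise (5) would give $\Delta_i=O(h^2)$ for all $i$, and (3) would give $m=O(h)$. Therefore all the $z_i$ lie in a compact set independent of $N$.

Equations (2), (5) and (6) now show, in the same coordinates, that $z_i-z_{i-1}=O(h)$, and then that

$$z_i=z_{i-1}+hX_{H_{(i-1)h}}(z_{i-1})+O(h^2),$$

where $X_{H_t}$ is the Hamiltonian vector field. This is Euler's scheme for the Hamiltonian flow $\psi^t$.

The maps $\psi^t$, $0\le t\le1$, and their inverses are uniformly Lipschitz, since they are the identity outside $S$. Thus consecutive points $(\psi^{ih})^{-1}(z_i)$ are $O(h^2)$ apart, and

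$$\operatorname{dist}\big(z_i,\psi^{ih}(z_0)\big)=O(h)\qquad(0\le i\le N).$$

Along a subsequence, $z_0$ converges to a point $z_*$. Since $z_N=z_0$, we have $\psi^1(z_*)=z_*$. The polygons converge uniformly to the projection of the orbit of $z_*$, so this orbit lies in the class $\alpha$. This is a contradiction. ∎

## 3. Closed orbits of $v$ as a zero set

We first fix an orientation convention. Let $\sigma$ be a family of vector fields on $B$ depending on $d$ real parameters. At a zero, its derivative is a linear map

$$D\sigma:\mathbb R^d\oplus T_qB\to T_qB.$$

Call the zero *regular* if $D\sigma$ is onto. If all zeros are regular, they form a $d$-manifold with tangent spaces $\ker D\sigma$.

Orient this manifold as follows. A linear map $\ell:\mathbb R^d\oplus T_qB\to\mathbb R^d$ restricts to an orientation-preserving isomorphism on $\ker D\sigma$ exactly when $\det(\ell,D\sigma)>0$. This is the determinant of an endomorphism, so no orientation of $B$ is needed. If the parameters range over a half-space, and the boundary family also has regular zeros, the convention is compatible with taking boundaries up to a universal sign.

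Let $e$ denote the map that sends a polygon $q$, together with any parameters, to its vertex $q_0\in Y$.

**Lemma 4.** *For large $N$, the zeros $(s,q)\in[0,\infty)\times B$ of the family $s\Delta-\mathbf v$ are regular and satisfy $s>0$ and $|\Delta(q)|<\rho$. They form a compact 1-manifold $Z$, and*

$$\int_Ze^*\theta=\pm\, m\operatorname{ind}(\alpha).$$

*Proof.* Put $\varepsilon=mh$. If $s\Delta=\mathbf v$, then (3) gives $sm=N$. So $s=1/\varepsilon$ and $\Delta_i=\varepsilon v(q_i)$. Thus $|\Delta|=m\sqrt h<\rho$ for large $N$, and $q_{i+1}=\phi^\varepsilon q_i$ by (1). Hence $q_0$ lies on a closed orbit of period $m$ in the class $\alpha$.

Conversely, each point $q_0$ of such an orbit determines a zero. So $Z$ consists of one circle for each closed orbit $\gamma\in\alpha$, and $e$ maps this circle diffeomorphically onto the image of $\gamma$. In the direction of the flow, the integral of $e^*\theta$ over the circle is $m/k(\gamma)$.

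It remains to check regularity and compute the orientations. By (1), near a zero the $i$-th component of the family is

$$s\big[\Delta(q_i,q_{i+1})-\Delta(q_i,\phi^{1/s}q_i)\big].$$

At the zero, its derivative in the direction $(a,\xi)\in\mathbb R\oplus T_qB$ is

$$s\,C_i\big[d\phi^{-\varepsilon}\xi_{i+1}-\xi_i+\varepsilon^2a\,v(q_i)\big],\qquad C_i=\partial_2\Delta(q_i,q_{i+1})\circ d\phi^\varepsilon .$$

Here $C_i=1+O(h)$ is an endomorphism of $T_{q_i}Y$. So $sC_i$ has positive determinant, and we may drop these factors.

Take $\ell(a,\xi)=\theta(\xi_0)$, which is $e^*\theta$. Write $\xi_i=c_iv+\eta_i$ with $\eta_i\in\ker\theta$. Since the flow preserves $v$ and $\theta$, the endomorphism that determines the orientation splits into two blocks.

The first block is

$$(a,c)\mapsto\big(c_0,\ (c_{i+1}-c_i+\varepsilon^2a)_i\big).$$

It is the same at every zero. It is invertible: for an element of the kernel, summing over $i$ gives $a=0$, and then $c_i=c_0=0$.

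The second block is $R-1$, where $(R\eta)_i=d\phi^{-\varepsilon}\eta_{i+1}$. As $R$ is a cyclic block matrix,

$$\det(1-R)=\det(1-P_\gamma^{-1})=\frac{\det(1-P_\gamma)}{\det(-P_\gamma)}\ne0 .$$

The sign of $\det P_\gamma$ records whether the loop $\gamma$ preserves orientation, so it depends only on $\alpha$.

Thus every zero is regular. Moreover, the sign of $e^*\theta$ on the circle of $\gamma$ is $\operatorname{sgn}(\gamma)$ times a sign independent of $\gamma$. Summing over $\gamma$ proves the formula. ∎

## 4. Proof of Theorem 1

It suffices to treat the case $\mu(H)>m$. Indeed, if $\mu(H)=m$, apply that case to $\lambda H$ and let $\lambda\downarrow1$. The resulting orbits are nonconstant, so they lie in $S$. A subsequence converges to a 1-periodic orbit of $H$ in the class $\alpha$.

Assume, then, that $\mu(H)>m$ and that $H$ has no 1-periodic orbit in the class $\alpha$.

**Step 1: a flow that increases the action.** Let $V$ be the vertical vector field on $T^*B$ with flow $(q,p)\mapsto(q,p+r\Delta(q))$. With $C=\max|\partial_pH|$, the Cauchy–Schwarz inequality gives

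$$dF(V)\ge|\Delta|^2-C\sqrt h\,|\Delta| .$$

Fix $N$ so large that Lemmas 3 and 4 apply and that $dF(V)\ge h^2$ wherever $|\Delta|\ge\rho$. Choose a smooth function $\chi:B\to[0,1]$ equal to $1$ where $|\Delta|\le\rho$ and to $0$ where $|\Delta|\ge2\rho$. Put

$$W=\chi\,\frac{\nabla F}{|\nabla F|}+(1-\chi)V .$$

By Lemma 3, $W$ is well defined and $dF(W)\ge h^2$ everywhere.

The flow $\Psi^r$ of $W$ is complete. Over $\{|\Delta|\ge2\rho\}$ it is the flow of $V$. Every other trajectory therefore stays over the compact set $K$. It has bounded speed, so $|p|$ cannot blow up in finite time.

**Step 2: a compact set.** Let $G=\{(q,\mathbf v(q)):q\in B\}\subset T^*B$ be the set of polygons with vertices on the graph of $\theta$. Put

$$M=\big\{(r,s,q)\in[0,\infty)^2\times B:\ \Psi^r(q,s\Delta(q))\in G\big\}.$$

Every point of this closed set has the following three properties.

* *The parameters $r$ and $s$ are uniformly bounded.* We have $F\le m+\sup|H|$ on $G$, whereas Step 1 and (3) give
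$$F\big(\Psi^r(q,s\Delta(q))\big)\ge rh^2+sm^2h-\sup|H|.$$

* *The polygon $q$ lies in $K$.* Otherwise $\Psi^r(q,s\Delta)=(q,(r+s)\Delta)$, so $(r+s)\Delta=\mathbf v$. Lemma 4 then gives $|\Delta|<\rho$, a contradiction.

* *The parameter $s$ is positive.* Indeed, (4) and $\mu(H)>m$ give
$$F(\Psi^r(q,0))\ge F(q,0)>\sup_GF.$$

Hence $M$ is a compact subset of $[0,\infty)\times(0,\infty)\times B$.

**Step 3: Stokes' theorem.** Write $\Psi^r(q,s\Delta(q))=(Q_r,\Pi_r)$. Parallel transport the vector $\Pi_r-\mathbf v(Q_r)$ back to $Q_0=q$ along the path $(Q_{r'})_{0\le r'\le r}$, and call the result $\sigma_{r,s}(q)$. This is a smooth two-parameter family of vector fields on $B$. Its zero set is $M$, and

$$\sigma_{0,s}=s\Delta-\mathbf v.$$

By Lemma 4, the boundary family $\sigma_{0,s}$ has only regular zeros. Since $M$ is compact, all zeros of $\sigma$ with small $r$ are regular. By Sard's theorem, a perturbation of $\sigma$ supported in a compact subset of $(0,\infty)^2\times B$ makes all zeros regular.

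The perturbed zero set $M'$ is a compact oriented surface with boundary $\pm Z$. Since $\theta$ is closed, Lemma 4 gives

$$0=\int_{M'}d(e^*\theta)=\int_{\partial M'}e^*\theta=\pm\,m\operatorname{ind}(\alpha).$$

This contradicts $\operatorname{ind}(\alpha)\neq0$ and proves Theorem 1. ∎

**Remark (sharpness).** Let $0<c<m$. Take $H=\beta(|p|)$, where $\beta=0$ near $0$, $\beta=c$ on $[1,\infty)$, and $|\beta'|<m$. Then $\mu(H)=c$. Every orbit satisfies $\theta(\dot q)<m$, so no 1-periodic orbit lies in the class $\alpha$. Thus the threshold in Theorem 1 cannot be lowered.

## 5. The torsion hypothesis

It remains to translate Lee's hypothesis into a statement about closed orbits of $v$. This step is classical topology and does not involve $H$.

Write $H_1=H_1(Y;\mathbb Z)$ multiplicatively, and let $\tilde Y$ be the maximal abelian cover of $Y$. The torsion $\tau(Y)$ of the cellular chain complex of $\tilde Y$ lies in the total ring of fractions of $\mathbb Z[H_1]$. It is defined up to multiplication by $\pm H_1$. As in [L], the convention is that $\tau(S^1)=(1-t)^{-1}$.

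Let $\Lambda$ be the Novikov ring of sums $\sum_{g\in H_1} a_gg$, $a_g\in\mathbb Q$, having finitely many nonzero terms with $\theta(g)<C$ for each $C$. The inclusion $\mathbb Z[H_1]\subset\Lambda$ induces the map $i_\theta$ on rings of fractions. The logarithm of $i_\theta\tau(Y)$ is taken of its unique representative of the form $1+(\text{terms with }\theta>0)$.

We need the formula

$$\log i_\theta\tau(Y)=\sum_\gamma\frac{\operatorname{sgn}(\gamma)}{k(\gamma)}\,[\gamma], \tag{7}$$

where the sum runs over all closed orbits of $v$. It goes back to Milnor [M] and Fried [Fr]. In exactly this form it is the case without zeros of [Hu, Theorem B]. For completeness, we recall how it follows from the Lefschetz trace formula.

*Proof of (7).* Approximate $\theta$ by a closed form with rational periods and rescale. This gives a fibration $\pi:Y\to\mathbb R/\mathbb Z$ with connected fibres and $d\pi(v)>0$. So $Y$ is the mapping torus of the return map $f$ of $\Sigma=\pi^{-1}(0)$. The lifted flow gives an equivariant return map $\tilde f$ on the preimage $\tilde\Sigma\subset\tilde Y$ of $\Sigma$.

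Triangulate $\Sigma$, and lift its cells to a single level of a lift $\tilde Y\to\mathbb R$ of $\pi$. An equivariant cellular approximation of $\tilde f$ acts on $C_j(\tilde\Sigma)$ by a matrix $A_j$ over $\mathbb Z[H_1]$. Its entries involve only classes $g$ with $d\pi(g)=1$. Thus $\det(1-A_j)$ is $1$ plus terms with $d\pi>0$, and is not a zero divisor. The chain complex of the covered mapping torus is the mapping cone of $1-A$. Therefore

$$\tau(Y)=\prod_j\det(1-A_j)^{(-1)^{j+1}}. \tag{8}$$

Each fixed point $x$ of $f^n$ determines a closed orbit $\gamma_x$ with $d\pi(\gamma_x)=n$. The Lefschetz–Hopf trace formula for coverings (see [Hs]) states that

$$L_n:=\sum_j(-1)^j\operatorname{tr}A_j^n=\sum_{f^n(x)=x}\operatorname{sgn}(\gamma_x)\,[\gamma_x].$$

The identity $\det(1-uA)^{-1}=\exp\sum_{n\ge1}\operatorname{tr}(A^n)u^n/n$ now gives, in $\mathbb Q[H_1][[u]]$,

$$\prod_{j\text{ odd}}\det(1-uA_j)=\prod_{j\text{ even}}\det(1-uA_j)\cdot\exp\sum_{n\ge1}\frac{L_n}{n}u^n .$$

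The return time to $\Sigma$ is at least some $c>0$. Hence $L_n$, and also the coefficient of $u^n$ in the exponential, involve only classes with $\theta\ge cn$. We may therefore put $u=1$ and obtain an identity in $\Lambda$. By (8), it says that

$$i_\theta\tau(Y)=\exp\sum_{n\ge1} L_n/n.$$

Finally, a closed orbit $\gamma$ with $d\pi(\gamma)=n$ accounts for exactly $n/k(\gamma)$ fixed points of $f^n$. This gives (7). ∎

*Proof of Corollary 2 and Theorem A.* By (7), the coefficient of $b$ in $\log i_\theta\tau(Y)$ is the sum of $\operatorname{ind}(\alpha)$ over the free homotopy classes $\alpha$ representing $b$. Only finitely many terms are nonzero. If the sum is nonzero, some such $\alpha$ has $\operatorname{ind}(\alpha)\neq0$, and $\theta(\alpha)=m>0$.

For $\lambda\ge m/\mu$ we have $\mu(\lambda H)=\lambda\mu\ge m$. Theorem 1 gives a 1-periodic orbit of $\lambda H$ in the class $\alpha$, and hence in the homology class $b$. This proves Corollary 2. The choice $\lambda=m/\mu$ proves Theorem A. ∎
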